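\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exs}[theo]{Examples}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KK}{\mathscr{K}\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ct}{\mathbin{\square}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\hgt}{\operatorname{ht}}
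\newcommand{\wh}{\widehat}

\title{\textbf{The Baum-Connes property for quantum extensions and compact bicrossed products}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\renewcommand{\abstractname}{}
\begin{abstract}
\textsc{Abstract}. An extension theorem is proved for the Baum-Connes property of discrete quantum groups. The quotient may be a genuine quantum group, the extension need not split, and torsion is allowed. The inverse images of finite subgroups, which appear in the classical theorem, are replaced by quantum groups attached to torsion actions. It follows that the property is stable under extensions with torsion-free quotient and under arbitrary direct products. The main application concerns the compact bicrossed product of an arbitrary matched pair $(\Gamma,K)$. Its quantum assembly map is identified with the classical assembly map of $\Gamma$, with no hypothesis on the finite subgroups, and its dual satisfies the Baum-Connes property if and only if $\Gamma$ does. The proof rests on a vanishing theorem in equivariant $K$-theory for disconnected compact groups.
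\end{abstract}

\section{\textsc{Introduction}}

Given a group $G$ and a $G$-$C^*$-algebra $B$, the Baum-Connes conjecture predicts that the assembly map $K^{top}_*(G;B)\to K_*(G\ltimes_r B)$ is bijective. This fails with coefficients \cite{HLS}, and counterexamples with $B=\C$ have recently been announced \cite{OA}. We say that $G$ satisfies the \emph{Baum-Connes property} if the assembly map is bijective for every $B$. This is the case for a-T-menable groups \cite{HK} and for hyperbolic groups \cite{Laf}, and many further cases come from permanence results. The central one is due to J. Chabert and S. Echterhoff \cite{CE} and to H. Oyono-Oyono \cite{Oy}, following \cite{Ch}. If $p:G\to\Gamma$ is a surjection of discrete groups, and the property holds for $\Gamma$ and for $p^{-1}(\Lambda)$ whenever $\Lambda<\Gamma$ is finite, then it holds for $G$.

The categorical approach of R. Meyer and R. Nest \cite{MN} makes sense for a discrete quantum group $\wh\G$. The role of the finite subgroups is then played by the \emph{torsion actions}, which are the ergodic actions of $\G$ on finite dimensional $C^*$-algebras. Y. Arano and A. Skalski \cite{AS} have constructed the corresponding assembly map for every $\wh\G$.

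The extension problem in this setting was first studied by R. Martos \cite{Ma}, for torsion-free quantum groups. He treats semi-direct products by a classical group, and direct products with coefficients of the form $A\otimes B$ (see also \cite{Ma3}). For the compact bicrossed product of a matched pair $(\Gamma,K)$ he observes that torsion-freeness makes the action of $K$ on $\Gamma$ trivial. The general case is left open there.

Two difficulties arise. First, a torsion action is not a subgroup, so the classical hypothesis has no evident meaning. Even in a bicrossed product, the inverse image of a finite subgroup of $\Gamma$ is usually not a quantum subgroup. Second, once a hypothesis has been formulated it has to be verified, and this is already a problem when $\Gamma$ is finite.

\bigskip
In this article we deal with both. Let $\Q$ be a closed quantum subgroup of a compact quantum group $\G$, so that $\wh\Q$ is a quotient of $\wh\G$. A torsion action $D$ of $\Q$ induces a $\G$-$C^*$-algebra $E_D$. We call \emph{fibre over $D$} any compact quantum group which acts on $E_D$, commutes with $\G$ and has finite dimensional spectral subspaces. We prove the following (Theorem \ref{theo.Extension}).

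\begin{quote}
\emph{If every torsion action of $\Q$ has a fibre whose dual satisfies the Baum-Connes property, then the assembly maps of $\wh\G$ and $\wh\Q$ coincide.}
\end{quote}

For classical groups this is the theorem of \cite{CE,Oy}. If the quotient of an extension is torsion-free, the hypothesis only concerns the kernel (Corollary \ref{cor.TorsionFree}). A direct product of two arbitrary discrete quantum groups satisfies the property if and only if both factors do (Corollary \ref{cor.Product}).

For bicrossed products the hypothesis is always satisfied, which answers the question of \cite{Ma} (Theorem \ref{theo.Bicrossed}).

\begin{quote}
\emph{Let $\F=\Gamma\bowtie K$ be any compact bicrossed product. The assembly map of $\wh\F$ is the classical assembly map of $\Gamma$, and $\wh\F$ satisfies the Baum-Connes property if and only if $\Gamma$ does.}
\end{quote}

The main ingredient is a statement about an arbitrary compact group $L$ (Theorem \ref{theo.Compact}). If $K^L_*(B\otimes D)=0$ for every finite dimensional $L$-$C^*$-algebra $D$, then $K^\Lambda_*(B)=0$ for every finite subgroup $\Lambda<L$. For connected $L$ this follows from \cite{MN2}. An extension of \cite{MN2} to disconnected groups by P. Fima and R. Martos is announced in \cite{DMN}; we have not seen it and do not use it. As in \cite{RS,MN2} we pass through the flag manifold. The new point is that the basis of R. Steinberg \cite{St} defines an equivalence which is equivariant for automorphisms of finite order. We prove this by applying his leading term argument to each fixed point set. In algebraic $K$-theory, the analogous statement is due to I. Panin \cite{Pa}. We also use a quantum version of the going-down principle of \cite{CEO} and \cite[\S9]{MN}.

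Let us state what is not proved here. We do not know whether fibres exist for every extension. We do not treat the strong Baum-Connes property, and we do not obtain a Higson-Kasparov theorem for general amenable discrete quantum groups.

\section{\textsc{Preliminary results}}

\subsection{Notations and conventions}

All $C^*$-algebras other than multiplier algebras are separable, and all groups and quantum groups are second countable. Tensor products of $C^*$-algebras are minimal. For a compact quantum group $\G$, we denote by $C(\G)$ its \emph{reduced} $C^*$-algebra and by $\Pol(\G)$ its Hopf $*$-algebra. If $\Gamma$ is a discrete group, then $C(\wh\Gamma)=C^*_r(\Gamma)$ has canonical unitaries $u_\gamma$, and actions of $\wh\Gamma$ are gradings.

Actions are injective and satisfy the Podle\'s density condition. They are left actions unless otherwise stated. The \emph{core} of an action is the sum of its spectral subspaces. It is a dense $\Pol(\G)$-comodule $*$-algebra, and it contains every finite dimensional invariant subspace.

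Cutting by minimal invariant projections shows that every finite dimensional $\G$-$C^*$-algebra is equivariantly Morita equivalent to a finite sum of torsion actions. We say that $\wh\G$ is \emph{torsion-free} if every torsion action is equivariantly Morita equivalent to $\C$. If $D$ is a torsion action of $\wh\Gamma$, its non-zero homogeneous elements are multiples of unitaries. Hence $D$ is a twisted group algebra $\C_\omega[\Lambda]$ of a finite subgroup $\Lambda<\Gamma$.

A \emph{closed quantum subgroup} $\Q$ of $\G$ is given by a surjective morphism of Hopf $*$-algebras $\pi:\Pol(\G)\to\Pol(\Q)$. An action $\alpha$ of $\G$ restricts to the action of $\Q$ given on the core by $(\pi\otimes id)\alpha$. This defines a triangulated functor $\KK^{\G}\to\KK^{\Q}$ which commutes with countable direct sums. We say that $\Q$ is \emph{normal} if
$$\{a\in\Pol(\G)\ |\ (\pi\otimes id)\Delta(a)=1\otimes a\}$$
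is a Hopf $*$-subalgebra $\Pol(\N)$. Then $\wh\G$ is an \emph{extension} with kernel $\wh\N$ and quotient $\wh\Q$.

Let $(\E,\delta)$ be a right $\Pol(\G)$-comodule and $(A,\alpha)$ a $\G$-$C^*$-algebra. Their \emph{cotensor product} is
$$\E\ct_\G A:=\{z\in\E\odot A\ |\ (\delta\otimes id)(z)=(id\otimes\alpha)(z)\},$$
where $\odot$ is the algebraic tensor product. If $D$ is a finite dimensional right $\G$-$C^*$-algebra, then $D\ct_\G A$ is a $C^*$-algebra.

Let $(V,u)$ be a unitary representation of $\G$. Omitting the legs, we denote by $A_V$ the algebra $A\otimes\mathcal K(V)$ with the action $z\mapsto u^*\alpha(z)u$, and by $D_V$ the algebra $D\otimes\mathcal K(V)$ with the right action $z\mapsto u\delta(z)u^*$. For finite dimensional $V$ we have
\begin{equation}\label{eq.Shift}
D\ct_\G A_V\cong D_V\ct_\G A,
\end{equation}
because both sides are defined by the equation $u\delta(z)u^*=\alpha(z)$. We put $A_s:=A_H$, where $H$ contains every irreducible representation with infinite multiplicity. It is equivariantly Morita equivalent to $A$. The restriction of $H$ to a closed quantum subgroup has the same property as $H$, so $A\mapsto A_s$ commutes with restriction.

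\subsection{The Baum-Connes property for discrete quantum groups}

By Baaj-Skandalis duality \cite{BS}, the functor $B\mapsto A=\wh\G\ltimes_rB$ identifies $\KK^{\wh\G}$ with $\KK^\G$. We always work in $\KK^\G$, where the target of the assembly map is simply $K_*(A)$. Trivial coefficients correspond to $A=C(\G)$.

Let $\LL_\G$ be the localizing subcategory generated by the algebras $T\otimes C$, where $T$ is a finite dimensional $\G$-$C^*$-algebra and $\G$ acts trivially on $C$. Let $\NN_\G$ be its right orthogonal. Passing to the opposite algebra by means of the unitary antipode gives a bijection $T\mapsto\overline T$ from left to right finite dimensional actions. It preserves ergodicity and Morita equivalence.

\begin{theo}[Y. Arano and A. Skalski, \cite{AS}]\label{theo.AS}
The pair $(\LL_\G,\NN_\G)$ is complementary. For every finite dimensional $\G$-$C^*$-algebra $T$ there is a natural isomorphism
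$$KK^\G_*(T,A)\cong K_*(\overline T\ct_\G A_s).$$
\end{theo}

In \cite{AS} the algebra on the right is written as a double crossed product. Ours is its fixed point picture, just as $\C\ct_\G A_s$ is the fixed point picture of $\G\ltimes A$.

Thus every $A$ lies in a distinguished triangle $L(A)\to A\to N(A)$ with $L(A)\in\LL_\G$ and $N(A)\in\NN_\G$. The \emph{assembly map} is $\mu^\G_A:K_*(L(A))\to K_*(A)$.

\begin{defi}
We say that $\wh\G$ satisfies the Baum-Connes property if $\mu^\G_A$ is bijective for every $A$. We say that $A$ is \emph{acyclic} if $KK^\G_*(T,A)=0$ for every finite dimensional $T$.
\end{defi}

Equivalently, $A$ is acyclic if $K_*(D\ct_\G A_s)=0$ for every finite dimensional right action $D$. It suffices to test this on one torsion action in each Morita equivalence class. The objects of $\NN_\G$ are acyclic. For a classical compact group $L$, acyclicity means that $K^L_*(A\otimes D)=0$ for all finite dimensional $D$.

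\begin{lem}\label{lem.Criterion}
If $K_*(D\ct_\G A)=0$ for every finite dimensional right $\G$-$C^*$-algebra $D$, then $A$ is acyclic.
\end{lem}
\begin{proof}
Choose increasing finite dimensional subrepresentations $V_n$ with dense union in $H$. Then $D\ct_\G A_s$ is the inductive limit of its corners $D\ct_\G A_{V_n}$. Their $K$-theory vanishes by (\ref{eq.Shift}).
\end{proof}

\begin{pro}\label{pro.GoingDown}
If $X\in\LL_\G$ is acyclic, then $K_*(X)=0$.
\end{pro}
\begin{proof}
Only countable direct sums are allowed in $\KK^\G$. Hence $X$ belongs to the localizing subcategory generated by countably many objects $T_i\otimes C_i$. Let $\mathscr B$ be the localizing subcategory generated by the $T_i$.

By Theorem \ref{theo.AS}, the functors $KK^\G_*(T_i,\cdot)$ take countable values and commute with countable direct sums. So $\mathscr B$ and its right orthogonal form a complementary pair \cite[\S3]{Me}. Let $N_0$ be the associated functor with values in the orthogonal. It is triangulated and commutes with countable direct sums. Therefore the objects $Y$ with $K_*(N_0Y)=0$ form a localizing subcategory.

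This subcategory contains $T_i\otimes C_i$. Indeed, choose a distinguished triangle $C'\to C_i\to C''$ in $\KK$ with $C'$ in the bootstrap class and $K_*(C'')=0$. Then $T_i\otimes C'\in\mathscr B$. Moreover $D\ct_\G(T_i\otimes C'')=(D\ct_\G T_i)\otimes C''$, so $T_i\otimes C''$ is acyclic by Lemma \ref{lem.Criterion}. Hence $N_0(T_i\otimes C_i)\cong T_i\otimes C''$, whose $K$-theory is zero.

It follows that $K_*(N_0X)=0$. Since $X$ is acyclic, $N_0X\cong X$.
\end{proof}

\begin{cor}\label{cor.Acyclic}
\begin{enumerate}[i)]
\item If $X\to A$ is a morphism with $X\in\LL_\G$ and with acyclic cone, then $K_*(X)\to K_*(A)$ is isomorphic to $\mu^\G_A$.
\item $\wh\G$ satisfies the Baum-Connes property if and only if $K_*(A)=0$ for every acyclic $A$.
\end{enumerate}
\end{cor}
\begin{proof}
i) The morphism factors through $L(A)$. Both $X\to A$ and $L(A)\to A$ induce isomorphisms on every $KK^\G_*(T,\cdot)$. So the cone of $X\to L(A)$ is an acyclic object of $\LL_\G$, and Proposition \ref{pro.GoingDown} applies.

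ii) If $A$ is acyclic, then i) applied to $0\to A$ gives $K_*(L(A))=0$. Thus the Baum-Connes property implies $K_*(A)=0$. The converse holds because $N(A)$ is always acyclic.
\end{proof}

\begin{rem}\label{rem.Classical}
For a discrete group $\Gamma$ and $A=\Gamma\ltimes_rB$, the map $\mu^{\wh\Gamma}_A$ is the classical assembly map with coefficients in $B$. Indeed, $\C_\omega[\Lambda]\otimes C$ is dual to an algebra induced from $\Lambda$. So the classical assembly map is bijective for the objects of $\LL_{\wh\Gamma}$ \cite{MN}. On the other hand, $\C[\Lambda]\ct A_s$ is Morita equivalent to $\Lambda\ltimes B$. If $A$ is acyclic, then $K_*(\Lambda\ltimes B)=0$ for all finite $\Lambda$, and this implies $K^{top}_*(\Gamma;B)=0$ \cite[Theorem 9.3]{MN}. The claim follows by applying these two facts to $L(A)$ and $N(A)$.
\end{rem}

\subsection{Couplings}

\begin{defi}
An \emph{$(\HH,\G)$-coupling} is a unital $C^*$-algebra $E$ with a left action $\rho$ of $\HH$ and a commuting right action of $\G$, such that the spectral subspaces $\E_x$ of $\rho$ are finite dimensional.
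\end{defi}

Each $\E_x$ is invariant under $\G$, so $\E:=\bigoplus_x\E_x$ is a bicomodule $*$-algebra. Given a $\G$-$C^*$-algebra $A$, we denote by $E\ct_\G A$ the closure of the $*$-algebra $\E\ct_\G A$ in $E\otimes A$. The map $\rho\otimes id$ restricts to an action of $\HH$ on it, with spectral subspaces $\E_x\ct_\G A$. For example, $\alpha$ identifies $A$ with $C(\G)\ct_\G A$.

\begin{pro}\label{pro.Transfer}
If $E$ is an $(\HH,\G)$-coupling and $A$ is an acyclic $\G$-$C^*$-algebra, then $E\ct_\G A_s$ is an acyclic $\HH$-$C^*$-algebra.
\end{pro}
\begin{proof}
Let $D$ be a finite dimensional right $\HH$-$C^*$-algebra. A cotensor product with $D$ only involves finitely many spectral subspaces. Hence $D':=D\ct_\HH E$ is a finite dimensional right $\G$-$C^*$-algebra, and
$$D\ct_\HH(E\ct_\G A_s)=D'\ct_\G A_s.$$
The right-hand side has zero $K$-theory. We conclude by Lemma \ref{lem.Criterion}.
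\end{proof}

We record a first consequence (compare \cite{Ma,Ma2}).

\begin{cor}\label{cor.Subgroup}
If $\wh\G$ satisfies the Baum-Connes property, then so does every discrete quantum subgroup $\wh\HH<\wh\G$.
\end{cor}
\begin{proof}
The inclusion $C(\HH)\subset C(\G)$ makes $C(\HH)$ a $(\G,\HH)$-coupling. If $A$ is an acyclic $\HH$-$C^*$-algebra, then $A_s\cong C(\HH)\ct_\HH A_s$ is acyclic over $\G$. Hence $K_*(A)=0$.
\end{proof}

\section{\textsc{Quantum extensions}}

In this section $\Q$ is a closed quantum subgroup of $\G$. It is not assumed to be normal.

\subsection{Torsion phenomena}

Let $(D,\delta)$ be a right torsion action of $\Q$. Put $\E_D:=D\ct_\Q\Pol(\G)$, and let $E_D$ be its closure in $D\otimes C(\G)$. It carries the right action $id\otimes\Delta$ of $\G$. The core of this action is $\E_D$, and its spectral subspaces are finite dimensional.

\begin{defi}
A \emph{fibre over $D$} is a compact quantum group $\HH$ together with a left action on $E_D$ that makes $E_D$ an $(\HH,\G)$-coupling.
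\end{defi}

\begin{exs}\label{ex.Fibres}
\begin{enumerate}[i)]
\item For an extension with kernel $\wh\N$ we have $E_\C=C(\N)$. So $\N$ is a fibre over $\C$.
\item If $\G=\Q\times\N$, then $E_D\cong D\otimes C(\N)$. So $\N$ is a fibre over every $D$.
\item If $\wh\G\to\wh\Q$ is a surjection $p$ of classical groups and $D=\C_\omega[\Lambda]$, then $E_D$ is a twisted reduced $C^*$-algebra of $p^{-1}(\Lambda)$. So the dual of $p^{-1}(\Lambda)$ is a fibre over $D$.
\end{enumerate}
\end{exs}

\begin{lem}\label{lem.Frobenius}
Suppose that $D$ has a fibre $\HH$. Then $E_D\ct_\G A\cong D\ct_\Q A$ for every $\G$-$C^*$-algebra $(A,\alpha)$.
\end{lem}
\begin{proof}
The spectral subspaces of each of the two actions on $E_D$ are finite dimensional and invariant under the other action. So both actions have the same core $\E_D$.

Let $\mathcal A$ be the core of $A$ for $\G$. The isometric $*$-homomorphism $id\otimes\alpha$ maps $D\ct_\Q\mathcal A$ onto $\E_D\ct_\G A$, the inverse being given by the counit. It remains to see that $D\ct_\Q\mathcal A$ is dense in $D\ct_\Q A$.

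Choose a basis $(d_j)$ of $D$ and write $\delta(d_j)=\sum_id_i\otimes v_{ij}$. Let $h$ and $S$ be the Haar state and the antipode of $\Q$, and let $\alpha_\Q$ be the restricted action. By invariance of $h$, the formula
$$\sum_jd_j\otimes a_j\longmapsto\sum_{i,j}d_i\otimes(h\otimes id)\big((S(v_{ij})\otimes1)\alpha_\Q(a_j)\big)$$
defines a bounded projection of $D\otimes A$ onto $D\ct_\Q A$. It preserves the dense subspace $D\otimes\mathcal A$, which proves the claim.
\end{proof}

\subsection{The Baum-Connes property}

\begin{theo}\label{theo.Extension}
Assume that every right torsion action of $\Q$ is Morita equivalent to one having a fibre $\HH$ such that $\wh\HH$ satisfies the Baum-Connes property. Then, for every $\G$-$C^*$-algebra $A$, the assembly maps $\mu^\G_A$ and $\mu^\Q_A$ are isomorphic. In particular, if $\wh\Q$ satisfies the Baum-Connes property, then so does $\wh\G$.
\end{theo}
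\begin{proof}
Restrict the triangle $L(A)\to A\to N(A)$ from $\G$ to $\Q$. Restriction preserves finite dimensional algebras, so the restriction of $L(A)$ belongs to $\LL_\Q$.

Let $D$ be a torsion action of $\Q$ with a fibre $\HH$ as in the statement. Since $N(A)$ is acyclic over $\G$, Lemma \ref{lem.Frobenius} and Proposition \ref{pro.Transfer} show that
$$D\ct_\Q N(A)_s\cong E_D\ct_\G N(A)_s$$
is an acyclic $\HH$-$C^*$-algebra. Its $K$-theory vanishes by Corollary \ref{cor.Acyclic} ii). Hence $N(A)$ is acyclic over $\Q$. By Corollary \ref{cor.Acyclic} i), the map $K_*(L(A))\to K_*(A)$ is also the assembly map of $\wh\Q$.
\end{proof}

Examples \ref{ex.Fibres} and Corollary \ref{cor.Subgroup} now give the following two results.

\begin{cor}\label{cor.TorsionFree}
Let $\wh\G$ be an extension with kernel $\wh\N$ and torsion-free quotient $\wh\Q$. If $\wh\N$ satisfies the Baum-Connes property, then $\mu^\G_A\cong\mu^\Q_A$ for every $A$. If $\wh\Q$ satisfies the Baum-Connes property, then $\wh\G$ satisfies it if and only if $\wh\N$ does.
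\end{cor}

\begin{cor}\label{cor.Product}
Let $\Q$ and $\N$ be arbitrary compact quantum groups. The dual of $\Q\times\N$ satisfies the Baum-Connes property if and only if $\wh\Q$ and $\wh\N$ do.
\end{cor}

No K\"unneth hypothesis appears in the last statement. In fact, the K\"unneth formula is a consequence of the property. For classical groups this is shown in \cite{CEO}; see \cite{Ma3} for related quantum results.

\begin{cor}
If $\wh\G$ satisfies the Baum-Connes property, then $C(\G)$ satisfies the K\"unneth formula for minimal tensor products.
\end{cor}
\begin{proof}
Suppose $K_*(C)=0$. Since $D\ct_\G(C(\G)\otimes C)\cong D\otimes C$, the algebra $C(\G)\otimes C$ is acyclic by Lemma \ref{lem.Criterion}. So its $K$-theory vanishes.

For general $C$, choose a morphism $C'\to C$ in $\KK$ which is an isomorphism in $K$-theory, with $C'$ in the bootstrap class. Applying the first step to its cone gives $K_*(C(\G)\otimes C')\cong K_*(C(\G)\otimes C)$. The K\"unneth formula holds for the left-hand side.
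\end{proof}

\section{\textsc{Compact groups}}

\subsection{The flag manifold}\label{sec.Flag}

Let $K$ be a compact connected Lie group which is the product of a simply connected group and a torus. Let $C$ be a finite cyclic group acting on $K$ by automorphisms, and put $L:=K\rtimes C$.

The group $L$ acts holomorphically on the variety $Y$ of Borel subalgebras of $\mathfrak k_\C$. We have $H^{0,q}(Y)=0$ for $q>0$. This has two consequences. First, the Dolbeault operator makes $\C$ a retract of $C(Y)$ in $\KK^L$. Second, by the holomorphic Lefschetz formula, $C$ fixes a point of $Y$.

The stabilizer of this point in $K$ is a maximal torus $T$. Thus $Y=K/T=L/S$ with $S:=T\rtimes C$. The group $C$ acts on the character lattice $P$ of $T$ and on the Weyl group $W$. It permutes the simple roots $a$ and the fundamental weights $\omega_a$, and it fixes the longest element $w_0$. Following \cite{St}, we put
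$$\lambda_w:=\sum_{a\text{ simple},\ w^{-1}a<0}\omega_a\qquad\text{and}\qquad e_w:=w^{-1}\lambda_w\qquad(w\in W).$$
We have $c(e_w)=e_{c(w)}$ for $c\in C$. Hence the line bundles $K\times_T\C_{e_w}$ form an $L$-equivariant line bundle over $W\times Y$, where $L$ acts on $W$ through $C$. Its sections define an element $\phi\in KK^L(C(W),C(Y))$.

We first give a criterion of invertibility in the ring $\mathcal R:=KK^S(C(W),C(W))$. For finite $S$-sets $W'$ and $W''$ we have
$$KK^S_0(C(W'),C(W''))=K^0_S(W'\times W'')\qquad\text{and}\qquad KK^S_1(C(W'),C(W''))=0.$$
So the elements of $\mathcal R$ are virtual equivariant bundles $(V_{v,w})$ over $W\times W$, multiplied as matrices.

Put $\zeta:=e^{2\pi i/|C|}$. For $c\in C$, let $W^c$ and $P^c$ be the fixed point sets, and regard $R_c:=\Z[\zeta][P^c]$ as a ring of functions on $T$. Define
$$\chi_c:\mathcal R\longrightarrow M_{W^c}(R_c),\qquad\chi_c(V)_{v,w}(t):=\operatorname{Tr}(tc\,|\,V_{v,w}).$$
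Only fixed indices contribute to a trace, so $\chi_c$ is a unital ring homomorphism.

\begin{lem}\label{lem.Units}
An element $x\in\mathcal R$ is invertible if $\det\chi_c(x)$ is a unit of $R_c$ for every $c\in C$.
\end{lem}
\begin{proof}
Virtual representations are determined by their characters. Hence the maps $\chi_c$ embed $\mathcal R$ in $\mathcal R':=\prod_cM_{W^c}(R_c)$. The representation ring $R(S)$ maps to $\mathcal R$, and its image is central in $\mathcal R'$.

We claim that $\mathcal R'$ is a finitely generated $R(S)$-module. Let $\mu\in P^c$, and let $V$ be the sum of the characters in the $C$-orbit of $\mu$, with $C$ permuting the summands. Then $e^\mu(t)$ is an eigenvalue of $tc$ on $V$. The coefficients of the characteristic polynomial are, up to sign, the characters of the exterior powers of $V$. So $e^\mu$ is integral over $R(S)$. The ring $R_c$ is generated by $\zeta$ and finitely many such elements, which proves the claim.

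By assumption $x$ has an inverse $y\in\mathcal R'$. By the claim, $y^n=\sum_{i<n}r_iy^i$ for some $r_i\in R(S)$. Multiplying by $x^{n-1}$ shows that $y\in\mathcal R$.
\end{proof}

\begin{pro}\label{pro.Flag}
The element $\phi$ is invertible in $\KK^L$.
\end{pro}
\begin{proof}
Let $Z$ be the cone of $\phi$. It is a retract of $Z\otimes C(Y)\cong\operatorname{Ind}_S^L\operatorname{Res}^L_SZ$. So it suffices to prove that $\phi$ is invertible in $\KK^S$.

\medskip
\emph{Schubert cells.} Identify $W$ with the set of $T$-fixed points of $Y$, and let $r:C(Y)\to C(W)$ be the restriction map. Let $\mathfrak u_v$ be the sum of the root spaces for the positive roots $a$ with $v^{-1}a<0$. The Schubert cell through $v$ is $\exp(\mathfrak u_v)\cdot v$.

Let $Y_\ell$ be the union of the cells of dimension at most $\ell$, and let $W_\ell$ be the set of elements of length $\ell$. Then $Y_\ell\setminus Y_{\ell-1}$ is the total space of the $S$-equivariant complex vector bundle $(\mathfrak u_v)_{v\in W_\ell}$. By the Thom isomorphism, $C_0(Y_\ell\setminus Y_{\ell-1})\cong C(W_\ell)$ in $\KK^S$. Since $KK_1^S$ vanishes between finite sets, the extensions
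$$0\to C_0(Y_\ell\setminus Y_{\ell-1})\to C(Y_\ell)\to C(Y_{\ell-1})\to0$$
split in $\KK^S$, by induction on $\ell$. We obtain an invertible element $\theta\in KK^S(C(W),C(Y))$ whose $C(W_\ell)$-component restricts on $Y_\ell$ to the Thom class extended by zero. Therefore $r\theta$ is triangular with respect to the length, and its diagonal entries are the Euler classes $\sum_k(-1)^k\bigwedge^k\mathfrak u_v$.

Put $x:=\theta^{-1}\phi\in\mathcal R$ and fix $c\in C$. In the integral domain $\Z[\zeta][P]$ we have
\begin{equation}\label{eq.Det}
\det\chi_c(r\phi)=\det\chi_c(r\theta)\cdot\det\chi_c(x).
\end{equation}
We grade this ring by the height $\hgt(\mu):=\sum_{a>0}\langle\mu,a^\vee\rangle$. It is positive on positive roots and satisfies $\hgt(w_0\mu)=-\hgt(\mu)$. Let $\varrho$ be the sum of the fundamental weights, so that $2\varrho$ is the sum of the positive roots. Put $m:=\frac12|W^c|\hgt(\varrho)$. By a \emph{unit monomial} we mean an element $\pm\zeta^ke^\mu$.

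\medskip
\emph{The determinant of $r\theta$.} We have
$$\det\chi_c(r\theta)(t)=\prod_{v\in W^c}\det(1-tc\,|\,\mathfrak u_v).$$
The lowest homogeneous component of each factor is $1$. The highest one is a unit monomial whose exponent is the sum of the roots of $\mathfrak u_v$. The map $v\mapsto vw_0$ is an involution of $W^c$, and each positive root occurs in exactly one of $\mathfrak u_v$ and $\mathfrak u_{vw_0}$. So the lowest component of $\det\chi_c(r\theta)$ is $1$, and its highest component has height $2m$.

\medskip
\emph{The determinant of $r\phi$.} The fibre of $K\times_T\C_{e_w}$ at $v$ has weight $ve_w$. So the $(v,w)$ entry of $\chi_c(r\phi)$ is a unit monomial with exponent $ve_w$. The term of the determinant given by a permutation $\tau$ of $W^c$ has height
$$\sum_{w\in W^c}\hgt\big(\tau(w)w^{-1}\lambda_w\big)\ \leq\ \sum_{w\in W^c}\hgt(\lambda_w)\ =\ m.$$
The inequality holds because $\lambda_w$ is dominant, and the equality because $\lambda_w+\lambda_{ww_0}=\varrho$.

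Suppose that the height equals $m$. Then $\tau(w)\in\operatorname{Stab}(\lambda_w)\,w$ for every $w$. The group $\operatorname{Stab}(\lambda_w)$ is generated by the simple reflections $s_a$ with $w^{-1}a>0$. Hence $w$ is the unique shortest element of this coset. A permutation of $W^c$ preserves the sum of the lengths, so $\tau$ is the identity.

Replacing $\tau$ by $w_0\tau$ shows in the same way that every term has height at least $-m$, with equality for exactly one permutation. Thus the highest and lowest components of $\det\chi_c(r\phi)$ are unit monomials, of heights $m$ and $-m$.

\medskip
Comparing highest and lowest heights in (\ref{eq.Det}), we see that $\det\chi_c(x)$ is homogeneous of height $-m$. It therefore equals the lowest component of $\det\chi_c(r\phi)$, which is a unit monomial. By Lemma \ref{lem.Units} the element $x$ is invertible, and so is $\phi=\theta x$.
\end{proof}

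\subsection{The vanishing theorem}

\begin{theo}\label{theo.Compact}
Let $L$ be a compact group and $B$ an acyclic $L$-$C^*$-algebra. Then $K^\Lambda_*(B)=0$ for every finite subgroup $\Lambda<L$.
\end{theo}
\begin{proof}
We use two cases of Proposition \ref{pro.Transfer}.
\begin{enumerate}[(a)]
\item If $L'\to L$ is a continuous homomorphism with open image, then $B$ is acyclic over $L'$. Here the coupling is $C(L)$.
\item If $Z<L$ is closed and normal, then $B_s^Z$ is acyclic over $L/Z$. Here the coupling is $C(L/Z)$.
\end{enumerate}

\emph{Reduction to Lie groups.} Choose decreasing closed normal subgroups $Z_n$ with trivial intersection, such that $L/Z_n$ is a Lie group and $Z_n\cap\Lambda$ is trivial. Then $K_*^\Lambda(B)=\varinjlim K^\Lambda_*(B_s^{Z_n})$. By (b) we may assume that $L$ is a Lie group.

\medskip
\emph{Reduction to cyclic groups.} This step is well known (compare \cite{MM}). Suppose that $\Lambda$ is not cyclic. We claim that there is a closed $\Lambda$-manifold $M$ without fixed points such that $\C$ is a retract of $C(M)$ in $\KK^\Lambda$.

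If $\Lambda$ is not abelian, take the projective space of an irreducible representation of dimension at least two, and use the Dolbeault operator. If $\Lambda$ is abelian, take the unit sphere in the sum of all non-trivial characters. Every element of $\Lambda$ lies in the kernel of one of these characters, so the Euler class $\prod_{\chi\neq1}(1-\chi)$ is zero. The Gysin triangle then splits, which proves the claim.

Since $M$ is a finite $\Lambda$-CW complex with proper stabilizers, the vanishing for all proper subgroups of $\Lambda$ implies the vanishing for $\Lambda$. By induction we may assume that $\Lambda=C$ is cyclic.

\medskip
\emph{Passing to a cover.} Let $Z^0$ be the connected centre of the identity component $L^0$. Let $K_{sc}$ be the simply connected cover of the derived group of $L^0$, with the lifted action of $C$. Let $C$ permute the factors of $\prod_{c\in C}Z^0$, and map this torus onto $Z^0$ by $(z_c)\mapsto\prod_ccz_cc^{-1}$. Put $K:=K_{sc}\times\prod_{c\in C}Z^0$.

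We obtain a homomorphism $K\rtimes C\to L$ with open image, which is the inclusion on $C$. By (a) we may assume that $L=K\rtimes C$. We are now in the situation of Section \ref{sec.Flag}. In addition, $P$ has a basis $J$ which is permuted by $C$. It consists of the fundamental weights and of coordinates on the factors $Z^0$.

\medskip
\emph{From $K$ to $T$.} For every subgroup $C'<C$, Proposition \ref{pro.Flag} and (a) give
\begin{equation}\label{eq.Torus}
K_*^{T\rtimes C'}(B)\cong K_*^{K\rtimes C'}(B\otimes C(Y))\cong K_*^{K\rtimes C'}(B\otimes C(W))=0.
\end{equation}

\emph{From $T$ to the trivial group.} The group $S=T\rtimes C$ acts linearly on $\C^J$, and $S/C$ is the torus $\T^J\subset\C^J$. We show by induction on $|I|$ that
$$K_*^{T\rtimes C'}(B\otimes C(\T^I))=0$$
for every subset $I\subset J$ and every subgroup $C'<C$ preserving $I$. For $I=\emptyset$ this is (\ref{eq.Torus}).

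The closed polydisc in $\C^I$ is equivariantly contractible. So its $K$-theory with coefficients in $B$ vanishes by (\ref{eq.Torus}). Filter it by the number $k$ of coordinates of modulus one. The $k$-th stratum is the disjoint union of the spaces $\T^{I'}\times\mathbb D^{I\setminus I'}$ with $|I'|=k$, where $\mathbb D$ is the open disc. By Bott periodicity, its $K$-theory is a direct sum of groups $K_*^{T\rtimes C''}(B\otimes C(\T^{I'}))$, where $C''$ is the stabilizer of $I'$ in $C'$. For $k<|I|$ these groups vanish by induction. Hence the $K$-theory of the remaining stratum $\T^I$ vanishes too.

Taking $I=J$ gives $K^C_*(B)\cong K^S_*(B\otimes C(S/C))=0$.
\end{proof}

\section{\textsc{Compact bicrossed product}}

We follow \cite{FMP}. Let $\Gamma$ be a discrete group and $K$ a compact group forming a matched pair. We write $\gamma g=\alpha_\gamma(g)\beta_g(\gamma)$ for $\gamma\in\Gamma$ and $g\in K$. Here $\alpha$ is a left action of $\Gamma$ on the space $K$ which fixes $e$, and $\beta$ is a continuous right action of $K$ on the set $\Gamma$.

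The bicrossed product $\F=\Gamma\bowtie K$ is a compact quantum group of Kac type. We have $C(\F)=\Gamma\ltimes_rC(K)$, with $u_\gamma^*fu_\gamma=f\circ\alpha_\gamma$. The comultiplication extends that of $C(K)$ and satisfies
$$\Delta(u_\gamma)=\sum_{r\in\Gamma}u_\gamma1_{\gamma,r}\otimes u_r,$$
where $1_{\gamma,r}$ is the characteristic function of $\{g\in K\ |\ \beta_g(\gamma)=r\}$. If $\beta$ is trivial, $\F$ is the semi-direct product $\Gamma\ltimes K$.

Evaluation at $e$ defines $\pi:C(\F)\to C^*_r(\Gamma)$, which makes $\wh\Gamma$ a closed quantum subgroup of $\F$. We have $(\pi\otimes id)\Delta(u_\gamma f)=u_\gamma\otimes u_\gamma f$. So the restriction of the left regular action of $\F$ to $\wh\Gamma$ is the dual action on $\Gamma\ltimes_rC(K)$.

\subsection{Torsion phenomena}

Let $\Lambda<\Gamma$ be finite, and put
$$K_\Lambda:=\{g\in K\ |\ \beta_g(\lambda)=\lambda\text{ for all }\lambda\in\Lambda\}.$$
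This is an open subgroup of $K$. It equals $\bigcap_{\lambda\in\Lambda}\lambda^{-1}K\lambda$, and $\alpha_\lambda(g)=\lambda g\lambda^{-1}$ for $g\in K_\Lambda$. So $\Lambda$ acts on $K_\Lambda$ by automorphisms, and we can form the quantum semi-direct product $\HH_\Lambda:=\Lambda\ltimes K_\Lambda$.

\begin{lem}\label{lem.Fibre}
The compact quantum group $\HH_\Lambda$ is a fibre over $D=\C_\omega[\Lambda]$, for every $2$-cocycle $\omega$.
\end{lem}
\begin{proof}
If $(d_\lambda)$ is the canonical basis of $D$, then $E_D=\bigoplus_{\lambda\in\Lambda}d_\lambda\otimes u_\lambda C(K)$. Let $E:=\Lambda\ltimes C(K)\subset C(\F)$, so that $\Delta(E)\subset E\otimes C(\F)$. Restriction of functions to $K_\Lambda$ gives a $*$-homomorphism $q:E\to C(\HH_\Lambda)$.

Put $\rho:=(q\otimes id)\Delta|_E$. On $K_\Lambda$, the function $1_{\lambda,r}$ equals $1$ if $r=\lambda$ and $0$ otherwise. Hence
$$\rho(u_\lambda)=u_\lambda\otimes u_\lambda\qquad\text{and}\qquad\rho(f)(g,k)=f(gk)$$
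for $\lambda\in\Lambda$, $f\in C(K)$, $g\in K_\Lambda$ and $k\in K$. These formulas show that $\rho$ is an action of $\HH_\Lambda$ on $E$ which preserves each subspace $u_\lambda C(K)$. It commutes with the right action of $\F$ by coassociativity. So it induces an action on $E_D$ commuting with $\F$.

The spectral subspaces of this action are the spaces $d_\lambda\otimes u_\lambda C(K)_x$. Here $C(K)_x$ is the isotypic component of an irreducible representation $x$ of $K_\Lambda$, for left translation. Its dimension $[K:K_\Lambda]\dim(x)^2$ is finite.
\end{proof}

\subsection{The Baum-Connes property}

\begin{pro}\label{pro.Finite}
Let $\Lambda$ be a finite group acting by automorphisms on a compact group $K$, and let $\HH=\Lambda\ltimes K$ be the quantum semi-direct product. Then $\wh\HH$ satisfies the Baum-Connes property.
\end{pro}
\begin{proof}
Let $L:=K\rtimes\Lambda$ be the classical semi-direct product. Let $E:=\Lambda\ltimes C(L)$, where $u_\lambda fu_\lambda^*=f(\,\cdot\,\lambda)$. The group $L$ acts on $E$ by left translations, fixing the $u_\lambda$. Its spectral subspaces are finite dimensional. The formulas
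$$\delta(f)(g,k)=f(gk)\quad(g\in L,\ k\in K),\qquad\delta(u_\lambda)=u_\lambda\otimes u_\lambda$$
define a commuting right action of $\HH$. Indeed, the covariance relation reduces to $(g\lambda)(\lambda^{-1}k\lambda)=gk\lambda$. Thus $E$ is an $(L,\HH)$-coupling.

Let $A$ be an acyclic $\HH$-$C^*$-algebra and put $B:=E\ct_\HH A_s$. By Proposition \ref{pro.Transfer} and Theorem \ref{theo.Compact}, we have $K_*^\Lambda(B)=0$.

The subalgebra $C(L/K)\subset E$ is fixed by $\HH$. It gives a unital $\Lambda$-equivariant $*$-homomorphism $C(\Lambda)\to M(B)$. Hence $\Lambda\ltimes B$ is Morita equivalent to $B^\Lambda$. Finally, the identification $\Lambda\backslash L\cong K$ gives
$$E^\Lambda=\Lambda\ltimes C(\Lambda\backslash L)\cong C(\HH)$$
as right $\HH$-$C^*$-algebras. Therefore $B^\Lambda\cong C(\HH)\ct_\HH A_s\cong A_s$, and $K_*(A)=0$. We conclude by Corollary \ref{cor.Acyclic} ii).
\end{proof}

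\begin{theo}\label{theo.Bicrossed}
Let $\F=\Gamma\bowtie K$ be a compact bicrossed product.
\begin{enumerate}[i)]
\item For every $\F$-$C^*$-algebra $A$, the map $\mu^\F_A$ is isomorphic to the classical assembly map of $\Gamma$ with coefficients in $\wh\Gamma\ltimes A$. In particular, the assembly map of $\wh\F$ with trivial coefficients is
$$K^{top}_*(\Gamma;C(K))\longrightarrow K_*(\Gamma\ltimes_rC(K)).$$
\item $\wh\F$ satisfies the Baum-Connes property if and only if $\Gamma$ does.
\end{enumerate}
\end{theo}
\begin{proof}
i) Every torsion action of $\wh\Gamma$ is of the form $\C_\omega[\Lambda]$. By Lemma \ref{lem.Fibre} and Proposition \ref{pro.Finite}, it has a fibre whose dual satisfies the Baum-Connes property. Theorem \ref{theo.Extension} gives $\mu^\F_A\cong\mu^{\wh\Gamma}_A$, and Remark \ref{rem.Classical} identifies the latter with the classical map.

ii) One implication follows from i). Conversely, assume that $\wh\F$ satisfies the property, and let $X$ be an acyclic $\wh\Gamma$-$C^*$-algebra. The left action $\Delta$ and the right action $(id\otimes\pi)\Delta$ make $C(\F)$ an $(\F,\wh\Gamma)$-coupling. By Proposition \ref{pro.Transfer}, the algebra $C(\F)\ct_{\wh\Gamma}X_s$ has zero $K$-theory.

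Since $\F$ is of Kac type, its antipode $S$ is a $*$-anti-automorphism of $C(\F)$. So $j(u_\gamma):=S(u_{\gamma^{-1}})$ defines a $*$-homomorphism $j:C^*_r(\Gamma)\to C(\F)$, with $\pi j=id$. The antipode reverses the comultiplication, and $(\pi\otimes id)\Delta(u_\gamma)=u_\gamma\otimes u_\gamma$. Hence
$$(id\otimes\pi)\Delta(j(u_\gamma))=j(u_\gamma)\otimes u_\gamma.$$
Thus $j$ and $\pi$ are equivariant for the right actions of $\wh\Gamma$. The maps $j\otimes id$ and $\pi\otimes id$ then make $X_s\cong C^*_r(\Gamma)\ct_{\wh\Gamma}X_s$ a retract of $C(\F)\ct_{\wh\Gamma}X_s$. So $K_*(X)=0$, and we conclude by Corollary \ref{cor.Acyclic} ii) and Remark \ref{rem.Classical}.
\end{proof}

\begin{cor}
Let $\F=\Gamma\bowtie K$ be a compact bicrossed product. If $\Gamma$ is a-T-menable or hyperbolic, then $\wh\F$ satisfies the Baum-Connes property. If $\Gamma$ embeds coarsely into a Hilbert space, then $\mu^\F_A$ is injective for every $A$.
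\end{cor}
\begin{proof}
The corresponding statements for $\Gamma$, with arbitrary coefficients, are proved in \cite{HK}, \cite{Laf} and \cite{STY}. Apply Theorem \ref{theo.Bicrossed} i).
\end{proof}

\begin{rem}
Let $\Gamma$ be finitely generated, and let $K$ be the stabilizer of a vertex in the automorphism group of a Cayley graph of $\Gamma$. Then $(\Gamma,K)$ is a matched pair. If $K$ is non-trivial, it is not normal in the automorphism group, so $\beta$ is non-trivial. By \cite{Ma}, the dual of such a bicrossed product always has torsion. The corollary applies to it whenever $\Gamma$ is hyperbolic.
\end{rem}

\end{document}
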